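\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{ques}[prop]{Question}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\area}{\operatorname{area}}

\begin{document}

\title{Chow stability of pluri-anticanonical Del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Chow stability of K-polystable smoothable Del Pezzo surfaces, toric or not, at each pluri-anticanonical exponent $k$. In degree at least four they are Chow polystable for every $k$. In degree two we determine the stability for every $k$, except for surfaces with an $A_2$ point when $5\le k\le 82$. It follows that the K-moduli spaces of degrees two and four are Chow quotients.
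\end{abstract}
\maketitle

\section{Introduction}

Mumford \cite{Mum} constructed the moduli space of stable curves as a quotient of a Chow variety. For Fano varieties, proper moduli spaces come instead from K-stability \cite{LWX}. For Del Pezzo surfaces of degree $d$ the space $M_d$ was described by Mabuchi--Mukai \cite{MM} and Odaka--Spotti--Sun \cite{OSS}. Lee, Li, Sturm and Wang \cite{LLSW} asked whether such spaces are also asymptotic GIT quotients. They examined four toric surfaces $X_1,\dots,X_4$, one in each $M_d$ with $d\le4$. By their main theorem $X_3$ and $X_4$ are Chow polystable at every exponent, $X_2$ is so at all but the lowest exponents, and $X_1$ is always unstable.

Later work on this problem has mostly been toric and asymptotic: see Lee \cite{Lee} and Lee--Yotsutani \cite{LY}. For smooth surfaces, asymptotic polystability follows from Donaldson \cite{Don} and Mabuchi \cite{Mab}, with no bound on the exponent. Z.~Li \cite{Li} recently obtained an effective bound for K3 surfaces. We are interested in the following sharper form of the problem.

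\begin{ques}\label{Q}
Let $X$ be a K-polystable $\QQ$-Gorenstein smoothable Del Pezzo surface. For which $k$ is $(X,-kK_X)$ Chow polystable?
\end{ques}

By \cite{MM,OSS}, the surfaces of degree $d\geq2$ in this question are the following.
\begin{itemize}
\item $d\geq5$: $\PP^2$, $\PP^1\times\PP^1$, and the smooth surfaces of degrees $6$ and $5$.
\item $d=4$: $\{\sum x_i^2=\sum\lambda_ix_i^2=0\}\subset\PP^4$, where no three $\lambda_i$ are equal.
\item $d=3$: the cubics with at most $A_1$ points, and the toric cubic $X_3$.
\item $d=2$:
\begin{itemize}
\item[(a)] the double planes branched along a quartic with at most nodes and ordinary cusps;
\item[(b)] $\{z^2=(x_0x_1+\alpha y^2)(x_0x_1+\alpha' y^2)\}\subset\PP(1,1,1,2)$, with $\alpha\neq \alpha'$;
\item[(c)] $\{uv=f(x_0,x_1)\}\subset\PP(1,1,4,4)$, where $f$ is an octic whose roots have multiplicity at most $3$, or $f=x_0^4x_1^4$.
\end{itemize}
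\end{itemize}
The divisor $-kK_X$ is very ample for all $k\geq 1$ if $d\geq3$, for $k\geq2$ in types (a) and (b), and for even $k$ in type (c).

\begin{theo}\label{main}
Let $X$ be one of the surfaces above.
\begin{enumerate}
\item If $d\geq4$, then $(X,-kK_X)$ is Chow polystable for every $k\geq1$.
\item If $X$ is of type {\rm(b)}, or of type {\rm(a)} without cusps, then $(X,-kK_X)$ is Chow polystable for every $k\geq2$. In type {\rm(a)} with cusps this holds for $2\le k\le4$ and for $k\geq83$.
\item If $X$ is of type {\rm(c)}, then $(X,-kK_X)$ is Chow unstable for $k=2$, semistable but not polystable for $k=4$, and polystable for every even $k\geq6$.
\item Let $d=3$. For every $k\geq1$, the toric cubic, the smooth cyclic cubics and the general cubic are Chow polystable. For $k\geq45$, every smooth cubic is Chow stable.
\end{enumerate}
\end{theo}

The theorem includes $X_2$, $X_3$ and $X_4$. The surface $X_2$ is of type (c) with $f=x_0^4x_1^4$. Part (3) corrects one case of \cite[Theorem 1.2]{LLSW} as stated in the arXiv version: $(X_2,-4K_{X_2})$ is not polystable.

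We also obtain a positive answer to the moduli question of \cite{LLSW} in degrees two and four. Put $N_k=dk(k+1)/2+1$. Let $\mathrm{Ch}_{d,k}$ be the normalization of the closure, in the Chow variety of $\PP^{N_k-1}$, of the locus of smooth Del Pezzo surfaces of degree $d$ embedded by $|-kK|$.

\begin{coro}\label{moduli}
We have $M_d\cong \mathrm{Ch}_{d,k}/\!\!/\mathrm{SL}(N_k)$ for $d=4$ and every $k\geq1$, and for $d=2$ and every even $k\geq84$.
\end{coro}

We expect that every K-polystable Gorenstein Del Pezzo surface of degree $d\geq2$ is Chow polystable in all its pluri-anticanonical embeddings. Theorem \ref{main} falls short of this for cubics with $A_1$ points, for special smooth cubics with $k\le44$, and for cuspidal branch curves with $5\le k\le82$. In degree one the statement is false; see Remark \ref{one}.

Section 2 expresses Chow weights as intersection numbers and proves two general estimates. In Section 3 we bound the Chow weight of a cyclic cover in two ways, with error terms of opposite signs. This is an analogue, at a fixed exponent, of the covering and interpolation arguments for K\"ahler--Einstein metrics in \cite{AGP,LS,Der}. Section 4 treats types (b) and (c). Section 5 treats the remaining cases by Clifford's theorem, following the approach of Morrison \cite{Mor} and Li \cite{Li} for K3 surfaces. The new point there is that a cross term in the Chow weight pays for log discrepancies. Section 6 proves Corollary \ref{moduli}.

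\section{Basics on GIT and intersection numbers}

We work over $\CC$ and write $H=-K_X$ and $R_k=H^0(X,kH)$. When $kH$ is Cartier, $\dim R_k=N_k$.

\subsection{The criteria of Mumford and Kempf}
Let $Z$ be a reduced projective curve or surface, of dimension $n$, and let $V\subset H^0(Z,L)$ be base point free of dimension $N$. A \emph{weight} on $V$ is a decreasing filtration $V^t$ with integer jumps, where $V^t=V^{\lceil t\rceil}$. Let $s_1,\dots,s_N$ be an adapted basis with weights $\mu_1\geq\dots\geq\mu_N$, and put $w(V)=\sum\mu_i$.

Let $\zeta$ be a coordinate on $\PP^1$. Normalize $Z\times\PP^1$ and modify it over $\zeta=0$, keeping it normal, so that the sections $\zeta^{-\mu_i}s_i$ generate a line bundle near the central fibre. We extend this bundle by $L$ elsewhere and call it $\cL(V)$. It is relatively nef, and it is nef if $\mu_N\geq0$. Adding $c$ to all the weights adds $c$ fibres to $\cL(V)$. Put
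$$
E(V)=\frac{\cL(V)^{n+1}}{(n+1)L^n}.
$$
If $L$ is trivial we put $E(V)=\mu_1$. If $V$ is very ample, products of sections define a weight on $H^0(Z,rL)$ for $r\gg0$. Its line bundle is $r\cL(V)$, and its mean weight is $rE(V)+o(r)$.

For a divisor $\Gamma$ on $Z$, let $\overline\Gamma$ be the closure of $\Gamma\times(\PP^1\setminus0)$. For an effective $\QQ$-divisor $\Gamma\ne0$ on a surface, put
$$
E_\Gamma(V)=\frac{\cL(V)^2\cdot\overline\Gamma}{2L\cdot\Gamma}.
$$
If $\Gamma$ is reduced, this is $E(V|_\Gamma)$ for the quotient weight. When $V$ is understood we write $w$, $E$, $E_\Gamma$, and $J=\mu_1-E$.

We compare these line bundles on a common model, and write $\cL\succeq\cL'$ if $\cL-\cL'$ is represented by an effective divisor in the central fibre. Suppose that $V'\subset H^0(Z,L-C)$ is base point free and that $s_CV'^t\subset V^t$ for all $t$. Then
\begin{equation}\label{compare}
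\cL(V)\succeq\cL(V')+\overline C.
\end{equation}
For $C=0$ this shows that $E$ and $E_\Gamma$ are monotone. In particular $J\geq0$. If $J=0$, then $w\le NE$, with equality only for the constant weight.

We use the following results of Mumford \cite[Theorem 2.9]{Mum} and Kempf \cite[Corollary 4.5]{Kem}; see also \cite[\S2.1]{LLSW}.

\begin{theo}\label{MK}
Let $V$ be very ample and let $G$ be a reductive group of automorphisms of $(Z,V)$. Then $Z$ is Chow semistable if and only if $w\le NE$ for all weights, and it suffices to test $G$-invariant weights. It is Chow stable if and only if $w<NE$ for all non-constant weights. It is Chow polystable if $w<NE$ for all non-constant $G$-invariant weights.
\end{theo}

If $Z$ is polystable, a weight with $w=NE$ has its limit in the orbit of $Z$. Up to an additive constant, it is therefore induced by a one-parameter group of automorphisms. This applies to the complete embeddings of $\PP^1$, $\PP^2$ and $\PP^1\times\PP^1$, which are polystable because $V$ is an irreducible representation.

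\subsection{Two estimates}

\begin{lemm}\label{slice}
Let $X$ be Gorenstein and $C\in|eH|$, where $0<e\le k$. Let $V\subset R_k$ and $V'\subset R_{k-e}$ be as in \eqref{compare}. Then
\begin{equation}\label{eslice}
E(V')\le E+\frac{2e}{k}(E-E_C).
\end{equation}
In particular, if $s\in R_{rk}$ is non-zero and has product weight at least $r\mu$, then
\begin{equation}\label{top}
E_{\dv s}\le E-\tfrac12(\mu-E).
\end{equation}
\end{lemm}

\begin{proof}
Write $\cL=\cL(V)$ and $\cL'=\cL(V')$. If $e<k$, put $A=\cL/k$ and $B=\cL'/(k-e)$. Then $A-B$ is supported in the central fibre and $2A+B$ is relatively nef. The Hodge index theorem gives $(A-B)^2(2A+B)\le0$, that is, $3A^2B\geq2A^3+B^3$. Hence
$$
\cL^2\cL'\geq 2dk(k-e)E+dk^2E(V'),
$$
and this also holds for $e=k$. By \eqref{compare}, $3dk^2E=\cL^3\geq\cL^2\cL'+2dkeE_C$, which gives \eqref{eslice}. The case $e=k$, applied to the span of the $r$-fold products, gives \eqref{top}.
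\end{proof}

The next estimate is of the same kind as those in \cite[\S4]{Mum} and \cite{Xiao}. In the toric case it comes from the placing triangulation.

\begin{lemm}\label{place}
Let $Z$ be a smooth curve or surface on which the moving part $M_t$ of each $V^t\neq0$ is base point free. Let $\Delta_t$ be the reduced support of the fixed part of $V^t$. If $\mu_N\geq0$, then
$$
\cL(V)^{n+1}\geq\int_0^{\mu_1}\big((n+1)M_t^n+nM_t^{n-1}\cdot\Delta_t\big)\,dt.
$$
\end{lemm}

\begin{proof}
We may assume $\mu_N=0$. After blowing up, we may also assume that every $V_i=\langle s_1,\dots,s_i\rangle$ has a free moving part $M_{(i)}$. Let $B_i$ be its fixed part, so that $B_1\geq\dots\geq B_N=0$. Regard $V_i$ as a subspace of $H^0(M_{(i)})$. Let $\cL_i$ and $\cL_i'$ be its line bundles for the weights $\mu_j-\mu_i$ and $\mu_j-\mu_{i+1}$ respectively. They are nef, so \eqref{compare} gives
$$
\cL_{i+1}^{n+1}\geq\cL_{i+1}\cdot(\cL_i')^n\geq\cL_i^{n+1}+(n+1)(\mu_i-\mu_{i+1})M_{(i)}^n+(\cL_i')^n\cdot\overline{(B_i-B_{i+1})}.
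$$
For a prime divisor $P$ we claim that
\begin{equation}\label{restr}
(\cL_i')^n\cdot\overline P\geq n\sum_j(\mu_j-\mu_{j+1})M_{(j)}^{n-1}\cdot P,
\end{equation}
where $j$ runs over the indices $j\le i$ with $\ord_PB_j=\ord_PB_i$. These are the $j$ for which $V_j\subset H^0(M_{(i)})$ does not vanish on $P$. For $n=1$, both sides equal the largest weight of a section not vanishing at $P$. For $n=2$, the claim follows from the case $n=1$ of the lemma on the normalization of $P$.

Now sum over $i$. For each $j$ and each component $P$ of $B_j$, there is an $i\geq j$ with $\ord_PB_j=\ord_PB_i>\ord_PB_{i+1}$. So \eqref{restr} supplies every term $n(\mu_j-\mu_{j+1})M_{(j)}^{n-1}\cdot P$.
\end{proof}

\begin{coro}\label{line}
Let $Z=\PP^1$, and let $\gamma_p\in[0,1]$ be finitely many numbers with $\sum_p\gamma_p=2$. Then $2w(V)\le\cL(V)^2+\sum_p\gamma_p\,\cL(V)\cdot\overline p$.
\end{coro}

\begin{proof}
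We may assume $\mu_N=0$. We have $\dim V^t\le\deg M_t+\frac12\deg\Delta_t+\frac12\sum_{p\notin\Delta_t}\gamma_p$, and $\cL(V)\cdot\overline p$ is the largest $t$ with $p\notin\Delta_t$. Integrate over $[0,\mu_1]$.
\end{proof}

\begin{lemm}\label{curves}
The following completely embedded curves are Chow semistable:
\begin{enumerate}
\item a smooth curve of genus one, or a cycle of at least two smooth rational curves;
\item $(C,\mathcal O_C(j))$ for a nodal plane quartic $C$ and $j\geq2$;
\item $(C,\mathcal O_C(j))$ for a plane quartic $C$ with nodes and ordinary cusps and $2\le j\le4$.
\end{enumerate}
\end{lemm}

\begin{proof}
The quartics are canonical curves of genus three. They are pseudo-stable, and the nodal ones are also Deligne--Mumford stable. Pseudo-stable curves of genus three are Chow semistable in their $j$-canonical embeddings for $j=2,3,4$, by \cite[Theorem 2]{HL}, \cite{Sch} and \cite{HM} respectively. Deligne--Mumford stable curves are so for $j\geq5$ by \cite[Theorem 5.1]{Mum}. The smooth case of (1) is \cite[Theorem 4.15]{Mum}.

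For a cycle, delete the components on which $V^t$ vanishes and normalize the nodes that are base points of $V^t$. The moving part of $V^t$ is a line bundle of non-negative multidegree on what remains. On a chain where it has degree $\delta$, it has $\delta+1$ sections, and the two ends are base points. On the whole cycle it has $\delta$ sections if $\delta>0$. If $\delta=0$ it has one section, and each component contains a base point. In all cases $\dim V^t\le\deg M_t+\frac12\deg\Delta_t$, with degrees summed over the remaining components. Apply Lemma \ref{place} to each component.
\end{proof}

\section{Cyclic covers and toric surfaces}

Let $X$ be Gorenstein of degree $d\geq2$, and let $C=\{z=0\}\in|eH|$ be reduced. Assume that $e=1$ or $d=e=2$. A weight on $R_k$ induces one on $R_{k-e}\cong zR_{k-e}$.

\begin{lemm}\label{step}
Let $k\geq e$. Suppose that $w(R_{k-e})\le N_{k-e}E(R_{k-e})$ and that $(C,kH|_C)$ is Chow semistable. Then
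\begin{equation}\label{second}
w-N_kE\le-c_2(E-E_C),
\end{equation}
where $c_2=d-2/k$ if $e=1$, and $c_2=10-12/k$ if $d=e=2$.
\end{lemm}

\begin{proof}
Since $H^1(X,(k-e)H)=0$, we have $R_k/zR_{k-e}=H^0(C,kH|_C)$. So $w\le N_{k-e}E(R_{k-e})+(N_k-N_{k-e})E_C$. By \eqref{eslice}, we get \eqref{second} with $c_2=N_k-N_{k-e}-2eN_{k-e}/k$.
\end{proof}

Note that $c_2>0$ whenever $kH$ is very ample.

\begin{proof}[Proof of Theorem \ref{main} for $d\geq6$ and for $X_3$]
These toric cases go back to \cite{LLSW,Lee}, and we include a short proof. The surfaces $\PP^2$ and $\PP^1\times\PP^1$ are homogeneous. For the other two, let $G$ be generated by the torus and an automorphism of order three of the polygon, and let $C$ be the toric boundary. For a $G$-invariant weight, some monomial has weight $\mu_1$, and the product of its three translates has divisor $3kC$. By \eqref{top}, $E-E_C\geq J/2$. Lemmas \ref{curves} and \ref{step} give $w-N_kE\le-c_2J/2$ by induction on $k$. Now apply Theorem \ref{MK}.
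\end{proof}

Next let $X=\{z^m=f\}\to Q$ be one of the following cyclic covers, with $z\in R_e$.
\begin{itemize}
\item $d=4$, $m=2$, $e=1$. Some $\lambda_i$, say $\lambda_0$, differs from all the others. We take $z=x_0$ and the smooth quadric $Q=\{\sum_{i>0}(\lambda_i-\lambda_0)x_i^2=0\}\subset\PP^3$. Then $C$ is smooth of genus one, or a cycle of two conics or of four lines.
\item $d=3$, $m=3$, $e=1$, $Q=\PP^2$, and $C$ is a smooth cubic.
\item $d=2$, $m=2$, $e=2$, $Q=\PP^2$, and $X$ is of type (a).
\end{itemize}
Let $G$ be the group of sign changes of the $x_i$ if $d=4$, and the Galois group otherwise. Put $S_j=H^0(Q,\mathcal O(j))$.

\begin{lemm}\label{homog}
For $k\geq e$ there is a constant $c_1>0$ such that every $G$-invariant weight on $R_k$ satisfies
\begin{equation}\label{first}
w-N_kE\le c_1(E-E_C).
\end{equation}
If $w=N_kE$ and $E_C=E$, then the weight is constant.
\end{lemm}

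\begin{proof}
The weight is compatible with the decomposition $R_k=\bigoplus_{i<m}z^iS_{k-ie}$. Since $Q$ is homogeneous, the projection formula and \eqref{eslice} give
$$
\frac{w(z^iS_{k-ie})}{\dim S_{k-ie}}\le E(S_{k-ie})\le E+\frac{2ie}k(E-E_C).
$$
For $i=0$ the second inequality is monotonicity. Summing over $i$ gives \eqref{first}.

Suppose that $w=N_kE$ and $E_C=E$. Then $w(S_k)/\dim S_k=E(S_k)=E$. So, up to a constant, the weight on $S_k$ is induced by a one-parameter group $\rho$ of automorphisms of $Q$. Assume that $\rho$ is non-trivial. If $d=4$, the top step of its filtration on $S_1$ is isotropic and $G$-invariant. This is impossible, because $G$-invariant subspaces are spanned by coordinates. If $Q=\PP^2$, the plane curve $C$ is GIT stable, so $E_C(S_1)>E(S_1)$ for the weight defined by $\rho$. Then $E_C\geq E_C(S_k)>E(S_k)=E$, again a contradiction.

Thus $S_k$ has constant weight $E$. It is base point free, so $E_\Gamma\geq E$ for every $\Gamma$. Now \eqref{top} gives $J=0$, and the weight is constant.
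\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for the cyclic covers]
If $C$ has cusps, assume here that $k\le4$. We prove $w\le N_kE$ for $G$-invariant weights by induction on $k$. For $k<e$ it holds because $R_k=S_k$. For $k\geq e$, both \eqref{second} and \eqref{first} hold, by Lemma \ref{curves}. Their right-hand sides have opposite signs, so $w\le N_kE$. Equality forces $E_C=E$, and then the weight is constant. Theorem \ref{MK} gives polystability.

A smooth cyclic cubic has a finite automorphism group, so it is Chow stable. Since stability is open, so is the general cubic.
\end{proof}

\section{The surfaces of types (b) and (c)}

\subsection{Rows}
These surfaces have a $\CC^\times$-action and an involution $\iota$ inverting it. We call the eigenspaces $R_{k,j}$, $|j|\le a$, the \emph{rows} of $R_k$.

In type (c), put $a=k/2$. The coordinates $u,v$ have characters $\pm1$ and $\iota$ exchanges them. For $j\geq0$,
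$$R_{k,j}=u^jH^0(\PP^1,\mathcal O(4(a-j))).$$
We put $\ell(\xi)=4(a-\xi)$.

In type (b), put $a=k$. The coordinates $x_0,x_1$ have characters $\pm1$ and $\iota$ exchanges them. For $j\geq0$ we have $R_{k,j}=x_0^jA_{k-j}$, where the ring $A$ is generated by $y$, $x_0x_1$ and $z$. The equation of $X$ is a smooth conic in the variables $y^2,x_0x_1,z$. So $A_{2i}=H^0(\PP^1,\mathcal O(2i))$ and $A_{2i+1}=yA_{2i}$. We put $\ell(\xi)=a-\xi$.

Fix a weight on $R_k$ invariant under $\CC^\times$ and $\iota$. Let $w_j=w_{-j}$ be the total weight of $R_{k,j}$. For rational $\xi\in[0,a]$, put $\cL_\xi=\cL(R_{rk,r\xi})/r$. Here we use the product weight, and regard the row as a linear system on $\PP^1$. The Rees algebra of the product weight is finitely generated, so $\cL_\xi$ does not depend on $r$ when $r$ is sufficiently divisible. Its degree on the fibres is $\ell(\xi)$. Define
$$
\beta(\xi)=\frac{\cL_\xi^2}{2\ell(\xi)},\qquad g_p(\xi)=\cL_\xi\cdot\overline p,
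$$
with $\beta(a)=g_p(a)=w_a$. The Hodge index theorem gives
\begin{equation}\label{hodge}
\cL_\xi\cdot\cL_{\xi'}\geq\ell(\xi')\beta(\xi)+\ell(\xi)\beta(\xi').
\end{equation}
Multiplication of sections shows that $\xi\mapsto\cL_\xi$ is concave for $\succeq$. Hence $g_p$ is concave, and so is $\beta$ by \eqref{hodge}. Finally, $E$ is the mean of the concave transform of the weight on an Okounkov body \cite{BC}. Integrating row by row gives
\begin{equation}\label{fubini}
E=\frac2{a^2}\int_0^a(a-\xi)\beta(\xi)\,d\xi.
\end{equation}

\subsection{Type (c)}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Here $N_k=4a^2+2a+1$. First give $R_{k,j}$ the constant weight $-|j|$, so that $E=-a/3$. For $a=1$ we get $w=-2>N_kE$, so $X$ is unstable. For $a=2$ we get $w=-14=N_kE$. The limit is the reducible surface $\{uv=0\}$, so $X$ is not polystable.

Now let $a\geq2$. Let $G$ be generated by $\CC^\times$ and $\iota$, together with the exchange of $x_0$ and $x_1$ if $f=x_0^4x_1^4$. Fix a $G$-invariant weight. Write $\dv f=\sum n_pp$ and $g=\frac18\sum n_pg_p$. Since $n_p\le4$, the semistability of $\PP^1$ and Corollary \ref{line} give
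\begin{equation}\label{row}
w_j\le\ell(j)\beta(j)+\min\{\beta(j),g(j)\}\qquad(0\le j\le a).
\end{equation}
Let $0\le j<a$. The products $s^{2j+1}\iota(s)$ with $s\in R_{rk,r(j+1)}$ show that $\cL_j\succeq\cL_{j+1}+\frac12\overline{\dv f}$. Intersecting with $\cL_j$ and using \eqref{hodge}, we get
\begin{equation}\label{gbound}
g(j)\le\beta(j)-(a-j)\big(\beta(j+1)-\beta(j)\big).
\end{equation}
Let $b\le\beta$ be the piecewise linear interpolation of $\beta$ at the integers. By \eqref{fubini}, \eqref{row} and \eqref{gbound}, we have $N_kE-w\geq\Lambda(b)$, where
\begin{multline*}
\Lambda(b)=\frac{2N_k}{a^2}\int_0^a(a-\xi)b(\xi)\,d\xi-\sum_{|j|\le a}(\ell(|j|)+1)\,b(|j|)\\
+\sum_{|j|<a}(a-|j|)\big(b(|j|+1)-b(|j|)\big)_+.
\end{multline*}
Let $b$ be maximal at the integer $i_0$. Then $b$ is a constant plus a non-negative combination of the functions $-(\xi-i)_+$ with $i_0\le i<a$ and $-(i-\xi)_+$ with $0<i\le i_0$. The functional $\Lambda$ vanishes on constants and is additive on such combinations. With $n=a-i$, direct summation gives
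\begin{align*}
\Lambda(-(\xi-i)_+)&=\frac n3\Big(3n-1-\frac{(2a+1)n^2}{a^2}\Big)&&(1\le n\le a),\\
\Lambda(-(i-\xi)_+)&=\frac13\Big(2a^2+2a-4n-\frac{(2a+1)n^3}{a^2}\Big)&&(0\le n<a).
\end{align*}
The first bracket is concave in $n$, is positive at $n=1$, and equals $a-2$ at $n=a$. The second bracket is at least $4$, because $(2a+1)(a-1)^2\le2a^3$. So $\Lambda(b)\geq0$, and $X$ is semistable.

Suppose that $a\geq3$ and $w=N_kE$. Then $b$ is a constant $b_0$, and $w_j=(\ell(j)+1)b_0$ for all $j\geq0$. By the polystability of $\PP^1$, the weight on a row $0\le j<a$ has the form $c\ord_p+c'$ with $c\geq0$. Hence $g(j)\geq b_0+c\,\ell(j)(4-n_p)/8$. By \eqref{gbound}, either $c=0$ or $n_p=4$. But a root of multiplicity four is not fixed by $G$, so $c=0$. The weight is therefore constant, and $X$ is polystable.
\end{proof}

\subsection{Type (b)}

\begin{proof}[Proof of Theorem \ref{main} in type {\rm(b)}]
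Let $G$ be generated by $\CC^\times$, $\iota$ and $\sigma:z\mapsto-z$. We show by induction that $w\le N_kE$ for $G$-invariant weights, strictly if $k\geq2$ and the weight is not constant. The case $k=1$ is that of $\PP^2$. The curve $C=\{y=0\}\in|H|$ is a cycle of two smooth rational curves. So if $E_C<E$, Lemma \ref{step} finishes the proof. We may thus assume that $E_C\geq E$ and $J>0$. We normalize $\mu_1=0$, so that $E<0$ and $\beta\le0$.

The fibres of $X\dashrightarrow\PP^1$ form a pencil $\{X_p\}$ with $H\cdot X_p=2$. Their components are orbit closures, so each row restricts to a space of dimension at most one on each component. Taking the mean weight gives $E_{X_p}=\frac1k\int_0^kg_p$. The section $y^2\in A_2$ vanishes at two points $p_1,p_2$, which $\sigma$ exchanges, and $X_{p_1}+X_{p_2}=2C$.

Choose $s\in R_k$ of weight $0$ that is an eigenvector for $\CC^\times$ and $\sigma$. Then $s\,\iota(s)\in A_{2k}$, and
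$$
\tfrac1{2k}\dv(s\,\iota(s))=\theta C+(1-\theta)\Gamma,\qquad\Gamma=\sum_{p\neq p_1,p_2}\gamma_pX_p,
$$
with $0\le\theta\le1$, $\gamma_p\geq0$ and $\sum\gamma_p=1$. By \eqref{top} and $E_C\geq E$, we have $\theta<1$ and $E_\Gamma\le\frac32E$. Put $g=\sum\gamma_pg_p$ and $h=g_{p_1}+g_{p_2}$. We claim that for $0\le j\le k$,
\begin{equation}\label{catrow}
w_j\le(k-j)\beta(j)+\tfrac12g(j)+\tfrac14(-1)^{k-j}h(j).
\end{equation}
Apply Corollary \ref{line} with the coefficients $\gamma_p$, and with $\frac12$ at $p_1$ and $p_2$. If $k-j$ is even, this gives \eqref{catrow} at once. If $k-j$ is odd, let $\cL'$ be the line bundle of the row, identified with $A_{k-j-1}$. Then $\cL_j\succeq\cL'+\frac12(\overline p_1+\overline p_2)$. So $\cL'\cdot\overline p\le g_p(j)$ for $p\neq p_1,p_2$, and
$$
\cL'^2+\tfrac12\cL'\cdot(\overline p_1+\overline p_2)\le\cL_j^2-\tfrac12h(j).
$$
This gives \eqref{catrow} again.

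Since $x_0x_1$ does not vanish at $p_1$ or $p_2$, multiplying sections by their images under $\iota$ shows that $h(0)\geq h(\xi)$. So $h(|\xi|)$ is concave on $[-k,k]$. Concavity now gives the following, with sums over $|j|\le k$:
\begin{gather*}
\sum(k-|j|)\beta(|j|)\le k^2E+\tfrac13(\beta(0)-\beta(k)),\\
\sum g(|j|)\le2kE_\Gamma+\beta(k),\qquad\sum(-1)^{k-j}h(|j|)\le2\beta(k).
\end{gather*}
Moreover $\frac13(\beta(0)+2\beta(k))\le\frac16(2\beta(0)+\beta(k))\le\frac12E$, by \eqref{fubini}. Summing \eqref{catrow}, we obtain for $k\geq2$
$$
w\le\big(k^2+\tfrac32k+\tfrac12\big)E<(k^2+k+1)E=N_kE.\qedhere
$$
\end{proof}

\section{The quintic, cusps and smooth cubics}

\subsection{An estimate from Clifford's theorem}
Let $X$ be Gorenstein, let $kH$ be very ample, and fix a weight on $V=R_k$. Let $Y\to X$ be a resolution on which Lemma \ref{place} applies. If $M_t\neq0$ and $M_t^2=0$, then $M_t$ is a multiple of the connected general fibre $F$ of a fibration $Y\to\PP^1$. We call such a $t$ \emph{irrational} if $F$ is not rational.

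\begin{prop}\label{cliff}
Let $\Gamma\sim_\QQ H$ be effective. Suppose that every prime divisor on or over $X$ has log discrepancy at least $\frac13$ for $(X,\Gamma)$.
\begin{enumerate}
\item If $F\cdot\Delta_t\geq3$ for every irrational $t$, then
$$N_kE-w\geq\big(\tfrac{dk}2-1\big)(E-E_\Gamma)-2J,$$
with equality only for the constant weight.
\item If $dk\geq50$, then in all cases
$$N_kE-w\geq\big(\tfrac{dk}2-1\big)(E-E_\Gamma)-\big(2+\tfrac5d\big)J.$$
\end{enumerate}
\end{prop}

\begin{proof}
(1) Assume $\mu_N=0$. Fix $t\in(0,\mu_1]$ and write $M=M_t$, $\Delta=\Delta_t$. We have $-K_Y\equiv\sum c_PP$, where $1-c_P$ is the log discrepancy of $P$, so $c_P\le\frac23$. An exceptional curve $P\not\subset\Delta$ has $M\cdot P\le kH\cdot P=0$. Therefore
$$
-K_Y\cdot M\le\tfrac23M\cdot\Delta+\gamma_t,
$$
where $\gamma_t$ is the sum of $c_PM\cdot P$ over the components $P\not\subset\Delta$ of the strict transform of $\Gamma$. Since $X$ is canonical, we also have $-K_Y\cdot M\le H\cdot M\le dk$. With $\eta=2/(dk)$, these combine to
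\begin{equation}\label{KM}
1-\tfrac12K_Y\cdot M\le(1-\eta)\big(\tfrac13M\cdot\Delta+\tfrac12\gamma_t\big)+2.
\end{equation}
We claim that
\begin{equation}\label{level}
\dim V^t<\tfrac12M^2+\tfrac13M\cdot\Delta+\tfrac12(1-\eta)\gamma_t+2.
\end{equation}
This is clear if $M=0$. If $\Delta=0$, the right-hand side is $N_k$, and $V^t\neq V$. Otherwise $M\cdot\Delta>0$ by the Hodge index theorem, because $H$ is nef and big on $Y$.

If $M^2>0$, restrict to a general member $D\in|M|$, which is smooth and connected. If $M|_D$ is special, Clifford's theorem gives $h^0(M)\le\frac12M^2+2$. If not, Riemann--Roch gives $h^0(M)\le\frac12M^2+1-\frac12K_Y\cdot M$, and we use \eqref{KM}. The last bound also holds if $M=iF$ with $F$ rational. If $M=iF$ with $F$ irrational, then $h^0(M)=i+1$ and $M\cdot\Delta\geq3i$. This proves \eqref{level}.

Lemma \ref{place}, applied to the normalized components of $\Gamma$, gives $\int_0^{\mu_1}\gamma_t\,dt\le\frac12\cL(V)^2\cdot\overline\Gamma=dkE_\Gamma$. We integrate \eqref{level} and apply Lemma \ref{place} to $Y$. The result is
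\begin{equation}\label{int}
w\le\tfrac{dk^2}2E+\big(\tfrac{dk}2-1\big)E_\Gamma+2\mu_1,
\end{equation}
with strict inequality if $\mu_1>0$. This is (1).

(2) We may assume that $J>0$ and that some $t$ is irrational. As in \cite[\S3.1]{Li}, we handle the pencil by taking convex combinations with a big divisor. Let $\tau$ be the infimum of the irrational $t$. The truncated weight $\min(\mu,\tau)$ has no irrational $t$, so \eqref{int} applies to it.

Let $\Omega$ be the Okounkov body of $kH$ for a flag given by $F$ and a point on it. Let $\psi$ be the concave transform of the weight, and put $\Omega^t=\{\psi\geq t\}$. By \cite{BC}, $\Omega$ has area $dk^2/2$ and $\psi$ has mean $E$. The transform of the truncated weight is at most $\min(\psi,\tau)$. So it suffices to prove
\begin{equation}\label{pencil}
\int_\tau^{\mu_1}(\dim V^t-1)\,dt\le\int_\tau^{\mu_1}\area(\Omega^t)\,dt+\frac5dJ.
\end{equation}

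The image $F'$ of $F$ on the minimal resolution of $X$ has positive genus, so $F'^2\geq H\cdot F'$. The Hodge index theorem then gives $H\cdot F\geq d$. Hence $\Omega$ lies in the strip $0\le\ord_F\le k$; we call this coordinate horizontal. For $\tau<t\le\mu_1$, the sections of $V^t$ have $\dim V^t$ distinct orders along $F$, and they all have the same second coordinate. So $\Omega^t$ contains a horizontal segment $I_t$ of length $\dim V^t-1\le k$.

Next we recall Gr\"unbaum's argument for $\area(\Omega^E)\geq\frac49\area(\Omega)$. The function $\phi(t)=(\area(\Omega^t)/\area(\Omega))^{1/2}$ is concave for $t\le\mu_1$, and $\int_E^{\mu_1}\phi^2=\int_{-\infty}^E(1-\phi^2)$. If $\phi(E)<1$, bounding $\phi$ by a supporting line at $E$ gives $\frac13\phi(E)^3\geq\frac23-\phi(E)+\frac13\phi(E)^3$. So $\phi(E)\geq\frac23$.

It follows that $\Omega^E$ has vertical width at least $2dk/9$. Put $\epsilon=5/(dk)\le\frac1{10}$. The set $\Omega^{t-\epsilon J}$ contains $(1-\epsilon)I_t+\epsilon\Omega^E$, so
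$$
\area(\Omega^{t-\epsilon J})\geq\epsilon(1-\epsilon)\tfrac{2dk}9(\dim V^t-1)\geq\dim V^t-1.
$$
Integrate this over $t>\tau+\epsilon J$. The remaining values of $t$ contribute at most $k\epsilon J=5J/d$, which proves \eqref{pencil}.
\end{proof}

\subsection{The remaining cases}
In each case we fix a weight with $J>0$ and show that $w<N_kE$. Put $\Gamma_1=\frac1k\dv s_1$. By \eqref{top}, $E-E_{\Gamma_1}\geq J/2$.

\begin{proof}[Proof of Theorem \ref{main} for $d=5$]
Let $G=\mathrm{Aut}(X)=\mathfrak S_5$. It acts irreducibly on $R_1$ (see \cite{BCa}), which settles $k=1$. Let $k\geq2$, take a $G$-invariant weight, and let $\Gamma$ be the average of the $G$-translates of $\Gamma_1$. Then $E-E_\Gamma\geq J/2$. By Cheltsov \cite{Che}, $(X,2\Gamma)$ is log canonical for every $G$-invariant effective $\Gamma\sim_\QQ H$. So $(X,\Gamma)$ has log discrepancies at least $\frac12$.

If $t$ is irrational, the mobile part of $V^t$ on $X$ has base points, by adjunction. They form a $G$-invariant set. This set has at least three points, since $\mathfrak A_5$ has no faithful two-dimensional representation. Over each of them lies an exceptional curve $P$ with $F\cdot P>0$, and necessarily $P\subset\Delta_t$. So Proposition \ref{cliff}(1) gives $N_kE-w>\frac54(k-2)J\geq0$.
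\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in type {\rm(a)} for $k\geq83$]
Let $\pi:X\to\PP^2$ have branch curve $B$ and ramification curve $C$. We take the weight to be Galois invariant, and $s_1$ to be an eigenvector. Then $\Gamma_1=\pi^*\Theta$ for an effective $\QQ$-divisor $\Theta$ of degree one. By \eqref{first} we may assume that $E_C\le E$. Put
$$
\Gamma=\tfrac49C+\tfrac19\Gamma_1=\tfrac23\cdot\tfrac12C+\tfrac13\cdot\tfrac13(C+\Gamma_1).
$$
Then $E-E_\Gamma\geq J/18$.

The log canonical threshold of $B$ is at least $\frac56$, so $(\PP^2,\frac34B)$ and its cover $(X,\frac12C)$ are klt. Since $2K_X+C$ is Cartier, the log discrepancies of $(X,\frac12C)$ are at least $\frac12$.

We claim that $(X,\frac13(C+\Gamma_1))$ is log canonical, or equivalently that $(\PP^2,\frac23B+\frac13\Theta)$ is. Away from the singular points of $B$, this boundary has multiplicity at most one. At a singular point we use inversion of adjunction on an exceptional curve $P$. At a node we take the ordinary blow-up. Then $P$ has coefficient at most $\frac23$, and the rest of the boundary restricts to $P$ with coefficients at most $\frac23+\frac13$. At a cusp we take the $(2,3)$-weighted blow-up. Then $\ord_P\Theta\le3$, so $P$ has coefficient at most one. The different and $\frac23B$ contribute $\frac12,\frac23,\frac23$ at three distinct points of $P$, and $\frac13\Theta$ contributes a divisor of degree at most $\frac16$. This proves the claim.

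So $(X,\Gamma)$ has log discrepancies at least $\frac13$. Proposition \ref{cliff}(2) gives $N_kE-w\geq(\frac{k-1}{18}-\frac92)J>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for smooth cubics and $k\geq45$]
For a prime divisor $P$ over $X$, let $A(P)$ be its log discrepancy and put $S(P)=\frac13\int_0^\infty\mathrm{vol}(H-\xi P)\,d\xi$. We have $S(P)\le\frac23A(P)$ by \cite{AZ}, and $\ord_P\Gamma_1\le\frac32A(P)$ by \cite{Che}.

For a curve $P\subset X$ we have $S(P)\le\frac59$. Indeed, a line has $S(P)=\frac13\int_0^1(3-2\xi-\xi^2)\,d\xi=\frac59$. In general $S(P)$ is the barycentre of a concave density of mass $\frac32$ and initial value $H\cdot P$. Comparison with a triangle gives $S(P)\le1/(H\cdot P)$.

Take an adapted basis of $R_{rk}$ for the product weight, and let $D_r\sim_\QQ H$ be the normalized sum of its divisors. Averaging \eqref{top} gives $E_{D_r}\le E+o(1)$ as $r\to\infty$. By \cite{BJ}, $\ord_PD_r\le(1+o(1))S(P)$, uniformly in $P$. Put $\Gamma=\frac89D_r+\frac19\Gamma_1$. A curve on $X$ has log discrepancy at least $1-\frac{40}{81}-\frac16-o(1)$ for $(X,\Gamma)$. An exceptional divisor has log discrepancy at least $(\frac{13}{54}-o(1))A(P)$, where $A(P)\geq2$. Both bounds exceed $\frac13$ for large $r$. Letting $r\to\infty$ in Proposition \ref{cliff}(2) gives
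$$
N_kE-w\geq\Big(\frac{3k-2}{36}-\frac{11}3\Big)J>0.
$$
This completes the proof of Theorem \ref{main}.
\end{proof}

\section{Moduli}

\begin{proof}[Proof of Corollary \ref{moduli}]
The stack of smoothable K-semistable Del Pezzo surfaces of degree $d$ is irreducible, and it is smooth by \cite[Proposition 3.1]{HP}. Its good moduli space $M_d$ is therefore normal, and it is proper \cite{OSS,LWX}. Every point of the stack specializes to a K-polystable one. So, by openness and Theorem \ref{main}, $|-kK|$ embeds every K-semistable surface as a Chow semistable cycle. The Hilbert--Chow morphism on the frame bundle of $H^0(-kK)$ lifts to $\mathrm{Ch}_{d,k}$, and it induces a morphism
$$M_d\longrightarrow\mathrm{Ch}_{d,k}/\!\!/\mathrm{SL}(N_k).$$
This morphism is dominant and $M_d$ is proper, so it is surjective. It is injective because distinct K-polystable surfaces have distinct closed Chow orbits. A bijective morphism onto a normal complex variety is an isomorphism.
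\end{proof}

\begin{rema}\label{one}
In degree one, even a smooth surface is not Chow polystable for $k=3$. Take a smooth $D\in|H|$ and the weight $\ord_D$ on $R_3$. The weights $0,1,2,3$ have multiplicities $3,2,1,1$, and $E=1$. So $w=7=N_3E$, although $\mathrm{Aut}(X)$ is finite.
\end{rema}

\begin{thebibliography}{LLSW}

\bibitem[AZ]{AZ} H. Abban and Z. Zhuang, \emph{K-stability of Fano varieties via admissible flags}, Forum Math. Pi 10 (2022).

\bibitem[AGP]{AGP} C. Arezzo, A. Ghigi and G. P. Pirola, \emph{Symmetries, quotients and K\"ahler--Einstein metrics}, J. Reine Angew. Math. 591 (2006).

\bibitem[BCa]{BCa} I. Bauer and F. Catanese, \emph{$\mathfrak S_5$-equivariant syzygies for the Del Pezzo surface of degree 5}, arXiv:1812.10715.

\bibitem[BJ]{BJ} H. Blum and M. Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. 365 (2020).

\bibitem[BC]{BC} S. Boucksom and H. Chen, \emph{Okounkov bodies of filtered linear series}, Compos. Math. 147 (2011).

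\bibitem[Che]{Che} I. Cheltsov, \emph{Log canonical thresholds of del Pezzo surfaces}, Geom. Funct. Anal. 18 (2008).

\bibitem[Der]{Der} R. Dervan, \emph{On K-stability of finite covers}, Bull. Lond. Math. Soc. 48 (2016).

\bibitem[Don]{Don} S. K. Donaldson, \emph{Scalar curvature and projective embeddings, I}, J. Differential Geom. 59 (2001).

\bibitem[HP]{HP} P. Hacking and Y. Prokhorov, \emph{Smoothable del Pezzo surfaces with quotient singularities}, Compos. Math. 146 (2010).

\bibitem[HL]{HL} D. Hyeon and Y. Lee, \emph{Log minimal model program for the moduli space of stable curves of genus three}, Math. Res. Lett. 17 (2010); arXiv:math/0703093.

\bibitem[HM]{HM} D. Hyeon and I. Morrison, \emph{Stability of tails and 4-canonical models}, Math. Res. Lett. 17 (2010).

\bibitem[Kem]{Kem} G. Kempf, \emph{Instability in invariant theory}, Ann. of Math. 108 (1978).

\bibitem[Lee]{Lee} K.-L. Lee, \emph{Asymptotic Chow stability of symmetric reflexive toric varieties}, arXiv:2212.05000.

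\bibitem[LLSW]{LLSW} K.-L. Lee, Z. Li, J. Sturm and X. Wang, \emph{Asymptotic Chow stability of toric Del Pezzo surfaces}, Math. Res. Lett. 26 (2019); arXiv:1711.10099.

\bibitem[LY]{LY} K.-L. Lee and N. Yotsutani, \emph{Asymptotic Chow stability of uniformly K-stable toric varieties}, arXiv:2405.06883.

\bibitem[LS]{LS} C. Li and S. Sun, \emph{Conical K\"ahler--Einstein metrics revisited}, Comm. Math. Phys. 331 (2014).

\bibitem[LWX]{LWX} C. Li, X. Wang and C. Xu, \emph{On the proper moduli spaces of smoothable K\"ahler--Einstein Fano varieties}, Duke Math. J. 168 (2019).

\bibitem[Li]{Li} Z. Li, \emph{Chow stability of polarized K3 surfaces with ADE singularities}, arXiv:2611.17901.

\bibitem[Mab]{Mab} T. Mabuchi, \emph{An energy-theoretic approach to the Hitchin--Kobayashi correspondence for manifolds, I}, Invent. Math. 159 (2005).

\bibitem[MM]{MM} T. Mabuchi and S. Mukai, \emph{Stability and Einstein--K\"ahler metric of a quartic del Pezzo surface}, in: Einstein metrics and Yang--Mills connections, Dekker, 1993.

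\bibitem[Mor]{Mor} I. Morrison, \emph{Stability of Hilbert points of generic K3 surfaces}, Centre de Recerca Matem\`atica preprint, 1999.

\bibitem[Mum]{Mum} D. Mumford, \emph{Stability of projective varieties}, Enseign. Math. 23 (1977).

\bibitem[OSS]{OSS} Y. Odaka, C. Spotti and S. Sun, \emph{Compact moduli spaces of del Pezzo surfaces and K\"ahler--Einstein metrics}, J. Differential Geom. 102 (2016).

\bibitem[Sch]{Sch} D. Schubert, \emph{A new compactification of the moduli space of curves}, Compositio Math. 78 (1991).

\bibitem[Xiao]{Xiao} G. Xiao, \emph{Fibered algebraic surfaces with low slope}, Math. Ann. 276 (1987).

\end{thebibliography}
\end{document}
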